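\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Undecidability via reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pencil of divergence free vector fields on the torus $\T^{30}$, given by
trigonometric polynomials with integer coefficients, is constructed which passes
from positive metric entropy to integrability at a noncomputable value of the
parameter. Hence no algorithm decides whether such a field is integrable, and no
algorithm approximates its metric entropy.

A single field of this kind is found on $\T^{31}$ whose metric entropy is a
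noncomputable number. This answers in the negative, for real-analytic volume
preserving flows, the measure-theoretic part of Milnor's question whether entropy
is effectively computable.
\end{abstract}

\maketitle

\section{Introduction}

We consider incompressible flows on a flat torus whose velocity field is a
trigonometric polynomial with integer coefficients. Such a system is described by
a finite list of integers, and one can ask what an algorithm is able to learn from
this list. Milnor \cite{Mi} asked whether the entropy of an explicit dynamical
system, topological or measure-theoretic, can in principle be computed with a
prescribed error. We treat the measure-theoretic (metric) entropy with respect to
the Lebesgue measure, together with the older problem of recognizing
integrability.

For the topological entropy negative answers are known for cellular automata, by
Hurd, Kari and Culik \cite{H-K-C}, and for piecewise affine maps, by Koiran
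\cite{Ko}. The possible values were described by Hochman and Meyerovitch
\cite{H-M} for multidimensional shifts of finite type, and by Gangloff, Herrera,
Rojas and Sablik \cite{G-H-R-S} for several classes of computable maps. Rojas and
Yampolsky \cite{R-Y} found logistic maps with a noncomputable physical measure;
their parameter is a real number produced by an algorithm. The undecidability
theorems of da Costa and Doria \cite{C-D} on chaos and integrability concern a
class of formulas so wide that one cannot even decide whether a formula vanishes
identically.

Polynomial differential equations can simulate Turing machines, in the Euclidean
space (Gra\c ca, Campagnolo and Buescu \cite{G-C-B}) and on a sphere (Cardona,
Miranda and Peralta-Salas \cite{C-M-P}). Recently Korda \cite{Kr}, and Shevchenko,
Liu and Liu \cite{S-L-L}, proved that stability problems for polynomial fields are
undecidable. These results do not bear on the metric entropy. The computing
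trajectories of \cite{G-C-B} and \cite{C-M-P} run off to infinity, or to a pole of
the sphere, while an invariant volume sees only recurrent trajectories. Moreover
the outcome of a computation of any length has to affect a definite part of the
volume, and in a real-analytic system it cannot be arranged by local
modifications.

We construct a pencil $X_\beta=X'+\beta X''$, $0\le\beta\le1$, of divergence free
trigonometric polynomial fields on $\T^{30}$ with the following behavior
(Section 7). For $\beta\le\beta_*$ the metric entropy is at least $1$. For
$\beta>\beta_*$ an open set of full measure is filled with periodic orbits. The
thresholds $\beta_*\in(0,1)$ which occur are exactly the limits of computable
non-increasing sequences of rational numbers, and some of them are not computable.
It follows that integrability is undecidable and that the metric entropy cannot be
approximated. With one more coordinate we get a single field with integer
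coefficients whose metric entropy is a noncomputable number (Section 8). We know
of no earlier results of this kind for polynomial volume preserving systems.

Our tool is the mechanism of Wojtkowski \cite{W}. He studied the equations
$\dot\xi=\eta F(\xi)$, $\dot\eta=-\langle F(\xi),\xi\rangle$ on a sphere. Their
solutions move back and forth along the integral curves of $F$ in the unit ball.
A curve which escapes from the ball is turned by reversibility into a periodic
orbit. On a curve which stays in the ball $\eta$ keeps its sign, and this drift
produces positive Lyapunov exponents in a hyperbolic extension. Thus integrability
is reduced to a question of escape.

We use this idea twice. In Section 3 it gives the reduction to escape, with the
ball replaced by a cube. In Section 5 the same back and forth motion makes a
dissipative computation recurrent. The computation is run and undone infinitely
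many times, for longer and longer, with no accumulation of errors. The volume it
loses is recovered from the Jacobian of polar coordinates.

The other ingredients are borrowed. The computing flow of Section 4 is a counter
machine of Minsky \cite{Mn}, driven by a clock in the manner of Branicky
\cite{Br}. Its counters are stored in winding numbers; monodromy is used as memory
also by Liu \cite{L}. Slowing a flow down near a point, and blowing the point up,
is familiar from Katok \cite{Ka}. The hyperbolic factor of Section 6 comes from
the triple linkage of Hunt and MacKay \cite{Hu-M}.

\section{The vector fields and their entropy}

Let $\T^d=(\R/2\pi\mathbb Z)^d$. By a {\it polynomial} on $\T^k\times\R^n$ we
always mean a polynomial with rational coefficients in the Euclidean coordinates
and in the sines and cosines of the angles. On a compact set every continuous
function is a uniform limit of polynomials. A vector field is polynomial if its
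components are. A {\it pencil} is a family $V_\beta=V'+\beta V''$,
$0\le\beta\le1$, with polynomial fields $V'$ and $V''$. Volume and divergence refer
to the Lebesgue measure.

Let $X$ be a divergence free field on $\T^d$ with the flow $\Psi^t$. We denote by
$h(X)$ the entropy of $\Psi^1$ with respect to the normalized Lebesgue measure
$\mu$. By the Pesin formula \cite{P}
\begin{equation}\label{pesin}
h(X)=\int\chi\,d\mu ,
\end{equation}
where $\chi$ is the sum of the positive Lyapunov exponents. The formula holds also
for the normalized restriction of $\mu$ to any invariant set of positive measure.

We adopt the notion of integrability from \cite{W}.

\begin{definition}\rm
A flow is {\it integrable} if some open and dense set is a union of invariant tori
on which the motion is quasi-periodic. Periodic orbits are counted as
one-dimensional tori.
\end{definition}

\begin{proposition}\label{nonint}
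If $\chi>0$ almost everywhere on a nonempty open set then the flow is not
integrable.
\end{proposition}

\begin{proof}
Let an open set $U$ be a union of quasi-periodic tori. The ergodic component of
almost every point of $U$ is supported in the closure of its orbit, hence in such
a torus, and it has zero entropy. So the restriction of $\mu$ to $U$ has zero
entropy, and by the Pesin formula $\chi=0$ almost everywhere in $U$. Therefore $U$
misses the given open set and is not dense.
\end{proof}

A real number is {\it computable} if an algorithm produces its rational
approximations with any prescribed error. It is {\it upper semicomputable} if it
is the limit of a non-increasing sequence of rational numbers produced by an
algorithm. The metric entropy can always be approached from above.

\begin{proposition}\label{above}
For a divergence free pencil $X_\beta$ on $\T^d$ there is a non-increasing sequence
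of continuous functions $I_k(\beta)$ converging pointwise to $h(X_\beta)$. Given
$k$, an algorithm approximates $I_k$ uniformly on $[0,1]$ with any prescribed
error.
\end{proposition}

\begin{proof}
For a linear map $A$ of $\R^d$ put
$\|A\|_\wedge=\max_{0\le j\le d}\|\wedge^jA\|$. This quantity is
submultiplicative. Let
\[
I_k(\beta)=2^{-k}\int\log\|D\Psi_\beta^{2^k}\|_\wedge\,d\mu .
\]
The sequence is non-increasing because $\mu$ is invariant. By the Oseledets
theorem, bounded convergence and \eqref{pesin} it converges to $h(X_\beta)$. The
derivatives of a polynomial field have explicit bounds. Hence on a finite time
interval the flow and its derivative, and with them $I_k$, can be approximated
with explicit error estimates.
\end{proof}

\section{The reversible double}

Let $V=(G,F)$ be a divergence free polynomial field on $\T^k\times\R^n$, with
coordinates $(w,\xi)$, and let $\varphi^s$ be its local flow. We put
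$D=\T^k\times[-1,1]^n$. The {\it trapped set} of $V$ consists of the points whose
trajectories are defined for all times and stay in $D$.

The torus $\T^k\times\T^n$, with coordinates $(w,\zeta)$, is mapped onto $D$ by
$\xi_i=\cos\zeta_i$. Let $\eta=\prod_{i=1}^n\sin\zeta_i$.

\begin{definition}\rm
The {\it double} of $V$ is the polynomial field $\widehat V$ on $\T^{k+n}$ given by
\begin{equation}\label{double}
\dot w=\eta\,G(w,\xi),\qquad
\dot\zeta_i=-F_i(w,\xi)\prod_{j\ne i}\sin\zeta_j,\quad i=1,\dots,n .
\end{equation}
\end{definition}

We have $\dot\xi=\eta F$. So every component of the set $\{\eta\neq0\}$ is
identified with the interior of $D$, and $\widehat V$ becomes $\eta V$ there.
Differentiation gives $\Div\widehat V=\eta\Div V=0$. The double of a pencil is a
pencil.

Let $J_i$ be the involution which changes the sign of $\zeta_i$. It is clear from
\eqref{double} that $J_i$ takes $\widehat V$ to $-\widehat V$. Its fixed points lie
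over the two faces $\xi_i=\pm1$ of $D$. The next theorem is a version of
Theorem 5.2 in \cite{W}. The principle behind it is due to DeVogelaere \cite{DeV}
and Devaney \cite{De}.

\begin{theorem}\label{periodic}
If the trapped set of $V$ has measure zero then an open set of full measure in
$\T^{k+n}$ is filled with periodic orbits of $\widehat V$.
\end{theorem}

\begin{proof}
Let $K^+$ be the compact set of points which stay in $D$ for all $s\ge0$. The sets
$\varphi^s(K^+)$ decrease with $s$ and have the same volume, and their
intersection is the trapped set. So $K^+$ has measure zero. The same is true for
negative times.

The trajectories which meet an intersection of two faces of $D$ form a null set.
So do the trajectories tangent to a face, since they consist of critical values of
the map $(x,s)\mapsto\varphi^s(x)$, where $x$ runs over the hyperplane of the face.
Call an interior point of $D$ {\it escaping} if in both directions of time its
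trajectory reaches $\partial D$, and does it first at a point of exactly one face,
transversally. The escaping points form an open set of full measure in $D$. Hence
the points over them form an open set of full measure in $\T^{k+n}$.

Take a point over an escaping point. Its orbit $x(t)$ moves along a lift of the
arc of $V$ which joins two faces of $D$. At an end of the lifted arc exactly one
of the sines, say $\sin\zeta_i$, vanishes, and $F_i\ne0$. By \eqref{double} the end
is not an equilibrium, so it is reached in finite time. After a shift of time we
may assume that $x(0)$ is fixed by $J_i$, and that $x(t_0)$ is fixed by $J_j$ for
some $t_0>0$. Then
\[
J_ix(t)=x(-t),\qquad J_jx(t)=x(2t_0-t),
\]
and so $x(t+2t_0)=J_jJ_ix(t)$. Since $J_i$ and $J_j$ commute we get
$x(t+4t_0)=x(t)$.
\end{proof}

\section{A dissipative flow which computes}

From now on we fix an upper semicomputable number $\beta_*\in(0,1)$.

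A {\it program} has states $1,\dots,N$ and four counters $n_1,\dots,n_4$ with
non-negative integer values. A {\it situation} is a state together with the
information which of the counters $n_1,n_2$ vanish. We label the situations by
$m=1,\dots,4N$. To a situation $m$ the program assigns the next state $q'(m)$ and
the increments of the counters
\[
\delta(m)\in\{-1,0,1\}^2\times\{0,1\}^2 ,
\]
in such a way that a vanishing counter is never decreased. The run starts in the
state $1$ with all counters equal to zero, and $n_j(k)$ denotes the value of a
counter after $k$ steps.

\begin{proposition}\label{program}
There is a program such that $\beta_*n_3(k)\le n_4(k)$ for all $k$, and
$\sup_k\left(\beta n_3(k)-n_4(k)\right)=+\infty$ for every $\beta>\beta_*$.
\end{proposition}

\begin{proof}
Let $a_i/d_i$, with positive integers $a_i,d_i$, be a computable non-increasing
sequence converging to $\beta_*$. In the round $i=1,2,\dots$ we compute $a_i$ and
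$d_i$, then increase $n_4$ by $a_i$, and then increase $n_3$ by $d_i$. The first
property is clear. After $l$ rounds
$\beta n_3-n_4=\sum_{i\le l}d_i(\beta-a_i/d_i)$, which gives the second one.

This procedure can be carried out with finitely many auxiliary counters. By the
theorem of Minsky (\cite{Mn}, Chapter 14) they can be encoded in two counters,
instruction by instruction. The instructions which increase $n_3$ and $n_4$ are
kept as they are.
\end{proof}

We now turn this program into a flow on $P=\T^5\times\R^6$. What is important is
that an open set of initial conditions performs the computation.

\begin{theorem}\label{machine}
There are a pencil $F_\beta$ on $P$ with $\Div F_\beta=-1$, and a compact set
$B\subset P$ with nonempty interior, with the following properties. For every
$\beta\in[0,1]$ the trajectories $\Phi^u_\beta(p)$, $p\in B$, are defined for
$u\ge-1$. For $\beta\le\beta_*$ they stay, for $u\ge-1$, in a compact set which
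does not depend on $\beta$ and $p$. For $\beta>\beta_*$ each of them is unbounded
as $u\to+\infty$.
\end{theorem}

\begin{proof}
We begin with nine coordinates, the angles $\psi,\phi_1,\dots,\phi_4$ and the real
variables $r,\ell,x_1,x_2$. The angle $\psi$ is a clock, $r$ holds the state,
$\ell$ holds the situation, and $\phi_j$ makes one turn for each unit of $n_j$. The
variables $x_j$ will show which counters vanish.

For a situation $m$ with the state $q$ let $Q_m$ be the compact set defined by
\[
\psi=0,\quad |r-q|\le\tfrac14,\quad 0\le\ell\le4N+1,\quad
|\phi_j|\le\tfrac14,\ j=1,\dots,4,
\]
and, for $j=1,2$, by $\frac13\le x_j\le3$ if $n_j$ vanishes in this situation, and
by $0\le x_j\le\frac1{10}$ if it does not. Choose a smooth function
$E(r,x_1,x_2)$ equal to $m$ on $Q_m$. Choose smooth functions $S(\ell)$ and
$\Delta_j(\ell)$ equal to $q'(m)$ and $\delta_j(m)$ for $|\ell-m|\le\frac14$.
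Finally let $f_1,f_2,f_3$ be smooth non-negative functions of $\psi$ with integral
$1$, supported in three consecutive disjoint subintervals of $(0,2\pi)$. We
consider the system
\begin{equation}\label{model}
\begin{aligned}
\dot\ell&=\Lambda f_1(\psi)\left(E(r,x_1,x_2)-\ell\right),\\
\dot r&=\Lambda f_2(\psi)\left(S(\ell)-r\right),\\
\dot\phi_j&=2\pi f_2(\psi)\Delta_j(\ell)-\Lambda f_3(\psi)\sin\phi_j,
\qquad j=1,\dots,4,
\end{aligned}
\end{equation}
supplemented by
\begin{equation}\label{exact}
\dot\psi=1,\qquad \dot x_j=-x_j\dot\phi_j,\quad j=1,2 .
\end{equation}
The angles $\phi_j$ will be lifted to $\R$ along the solutions.

Follow a solution starting in $Q_m$. In the first subinterval only $\ell$ and
$\psi$ change, and $\ell-m$ is multiplied by $e^{-\Lambda}$. If $\Lambda$ is large
then in the second subinterval $r-q'(m)$ is multiplied by $e^{-\Lambda}$, and
$\phi_j$ increases by $2\pi\delta_j(m)$. In the third one $\tan(\phi_j/2)$ is
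multiplied by $e^{-\Lambda}$. We fix $\Lambda$ so large that at the time $2\pi$ the
quantities
\begin{equation}\label{errors}
|\ell-m|,\qquad |r-q'(m)|,\qquad |\phi_j-2\pi\delta_j(m)|
\end{equation}
do not exceed $\frac18$.

For $0\le t\le2\pi$ these solutions fill a compact set. Let $C_0$ be its compact
neighborhood. We replace the right hand sides of \eqref{model} by polynomials
uniformly close to them on $C_0$, and we keep the relations \eqref{exact} exactly.
If the approximation is good enough then, by the Gronwall inequality, the new
solutions starting in $Q_m$ stay in $C_0$ up to the time $2\pi$, and the
quantities \eqref{errors} at that time do not exceed $\frac14$. From now on we
work with this polynomial system.

Let $\Sigma$ be the open subset of the section $\{\psi=0\}$ where
\[
|r-1|<\tfrac14,\quad 0<\ell<1,\quad |\phi_j|<\tfrac14\ \ (j\le4),\quad
\tfrac12<x_je^{\phi_j}<2\ \ (j\le2).
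\]
We claim that a solution starting in $\Sigma$ satisfies at the time $2\pi k$
\begin{equation}\label{follow}
|\phi_j-2\pi n_j(k)|\le\tfrac14,\qquad j=1,\dots,4,
\end{equation}
and lies then in the set $Q_m$ for the situation $m$ of the run after $k$ steps.
Indeed, by \eqref{exact} the products $x_je^{\phi_j}$ are constant. So
\eqref{follow} implies that $\frac12e^{-1/4}\le x_j\le2e^{1/4}$ if $n_j(k)=0$, and
that $0<x_j\le2e^{1/4-2\pi}$ otherwise. These bounds are within the ranges
prescribed for $Q_m$, and the claim follows by induction from the estimate of
\eqref{errors}. In particular the solution stays in $C_0$ for all $t\ge0$.

We add a real variable $y$ with
\[
\dot y=(\beta\dot\phi_3-\dot\phi_4)\,y,
\]
and denote the resulting pencil by $F^0_\beta$. Its divergence does not depend on
$y$. Take a rational $\epsilon>0$ such that $\epsilon|\Div F^0_\beta|\le1$ over
$C_0$ for all $\beta\in[0,1]$. The pencil $F_\beta$ is $\epsilon F_\beta^0$
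extended by one more real variable $b$ with
\[
\dot b=-\left(1+\epsilon\Div F^0_\beta\right)b .
\]
Clearly $\Div F_\beta=-1$.

The first nine coordinates evolve independently of $\beta$, $y$ and $b$. The points
which they reach from $\Sigma$ in a time $u\in(1,2)$ form an open set, because the
flow is transversal to the section. Let $B_0$ be a closed ball in this set, and let
$B$ be the product of $B_0$ with the rectangle $1\le y\le2$, $|b|\le1$.

On a trajectory starting in $B$ the nine coordinates stay in $C_0$ for $u\ge-1$.
The equations for $y$ and $b$ are linear with bounded coefficients, so the
trajectory is defined for $u\ge-1$. The function $|b|$ does not increase there, and
it is bounded by $e^2$. By \eqref{follow}, during the $k$-th turn of the clock
\[
\log y=2\pi\left(\beta n_3(k)-n_4(k)\right)+O(1),
\]
uniformly in $k$, $\beta$ and the initial point. It remains to apply
Proposition \ref{program}.
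\end{proof}

\section{Retracing the computation}

The flow of Theorem \ref{machine} contracts the volume. We will drive it forward
and backward so that its time $u$ is unbounded on a typical trajectory, and the
whole system is divergence free. To this end we let a point of $\R^3$ move on a
Lissajous curve which comes arbitrarily close to the origin. We write the point as
$\tau\sigma$, with $|\sigma|$ constant, and we take $u=-\log|\tau|$.

Let $\alpha\in\R^4$, $\theta\in\T^4$, $\sigma\in\R^3$, $\tau\in\R$ and $p\in P$. Put
\[
\begin{aligned}
&c(\theta)=(\cos\theta_1,\cos\theta_2,\cos\theta_3),\\
&\omega=-(\alpha_1\sin\theta_1,\alpha_2\sin\theta_2,\alpha_3\sin\theta_3),
\qquad g=\langle\omega,\sigma\rangle ,
\end{aligned}
\]
and consider the pencil
\begin{equation}\label{driver}
\begin{aligned}
&\dot\alpha=0,\qquad \dot\theta=\tau|\sigma|^2\alpha,\qquad \dot\tau=g\tau,\\
&\dot\sigma=|\sigma|^2\omega-g\sigma,\qquad \dot p=-g\,F_\beta(p).
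\end{aligned}
\end{equation}

\begin{proposition}\label{retrace}
The system \eqref{driver} is divergence free. It has the first integrals $\alpha$,
$|\sigma|$ and $v=\tau\sigma-c(\theta)$, and it preserves the sign of $\tau$. On a
solution with $\tau\ne0$ we have, for any two moments of time $t,t_0$,
\begin{equation}\label{back}
p(t)=\Phi_\beta^{u(t)-u(t_0)}\left(p(t_0)\right),\qquad u=-\log|\tau| .
\end{equation}
\end{proposition}

\begin{proof}
The equations for $\alpha$ and $\theta$ do not contribute to the divergence. The
equations for $\tau$, $\sigma$ and $p$ contribute $g$, $2g-4g$ and $g$,
respectively. Further $\langle\sigma,\dot\sigma\rangle=0$, and
\[
\frac{d}{dt}(\tau\sigma)=\tau|\sigma|^2\omega=\frac{d}{dt}c(\theta).
\]
The equation for $\tau$ shows that its sign is preserved and that $\dot u=-g$.
Hence $\dot p=\dot u\,F_\beta(p)$, which gives \eqref{back}.
\end{proof}

The trajectories on which the computation starts incorrectly, or is not pushed far
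enough, have to be removed. We make them escape with the help of one more
coordinate and of the angle $\theta_4$, which has not been used so far.

\begin{theorem}\label{open}
There is a divergence free pencil $V_\beta$ on $\T^9\times\R^{15}$ with the
following properties.

For $\beta\le\beta_*$ it has an open invariant set $U_\beta$, contained in
$\T^9\times[-0.9,0.9]^{15}$, whose volume is positive and does not depend on
$\beta$.

For $\beta>\beta_*$ its trapped set has measure zero.
\end{theorem}

\begin{proof}
Let $B'$ be a nonempty open set with the closure contained in the interior of $B$.
We define two closed sets in the space of triples $(\tau,v,p)$. The set $A_0$ is
the closure of the set of triples such that
\[
0<\tau\le\tfrac52,\qquad |v|\le\tfrac14,\qquad
p\in\Phi_\beta^{-\log\tau}(B')\ \text{ for some }\beta\le\beta_* .
\]
Since $\log\frac52<1$, it is well defined and compact by Theorem \ref{machine}. The
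second set is
\[
A_1=\{\tau\le-1\}\cup\{|v|\ge\tfrac12\}\cup
\{\tau=1,\ p\notin\operatorname{int}B\}.
\]
At a point of $A_0$ with $\tau=1$ the coordinate $p$ belongs to the closure of
$B'$. Hence $A_0$ and $A_1$ are disjoint.

Choose an integer $R$ such that on $A_0$ the absolute values of $\tau$ and of the
six Euclidean coordinates of $p$ do not exceed $R/2$. We introduce a new real
variable $z$. Let $D$ be the set where these seven coordinates lie in $[-R,R]$,
while $z$ and the components of $\alpha$ and $\sigma$ lie in $[-1,1]$. It becomes
$\T^9\times[-1,1]^{15}$ when the seven coordinates are divided by $R$, and the
statement of the theorem refers to these rescaled coordinates.

The triples $(\tau,v,p)$ coming from the points of $D$ form a compact set. Take a
polynomial $\Gamma(\tau,v,p)$ such that $|\Gamma|\le\frac14$ on $A_0$, and
$\Gamma\ge2$ on the intersection of this compact set with $A_1$. The pencil
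$V_\beta$ consists of \eqref{driver} and the equation
\[
\dot z=\frac{d}{dt}\left(\Gamma\cos\theta_4\right),
\]
where the derivative is taken along \eqref{driver}. The right hand side is a
polynomial, affine in $\beta$ and independent of $z$. So $V_\beta$ is a divergence
free pencil, with the additional first integral $z_0=z-\Gamma\cos\theta_4$.

Let $\beta\le\beta_*$. We define the open set $U_\beta$ by
\[
\begin{aligned}
&|\alpha_j|<\tfrac12,\qquad 0.8<|\sigma|<0.9,\qquad |v|<\tfrac14,\qquad
|z_0|<\tfrac14,\\
&\tau>0,\qquad p\in\Phi_\beta^{-\log\tau}(B').
\end{aligned}
\]
The last condition makes sense because the previous ones give
$\tau=|v+c(\theta)|/|\sigma|<\frac52$. On $U_\beta$ we have $(\tau,v,p)\in A_0$,
and hence $|z|<\frac12$. So in the rescaled coordinates $U_\beta$ is contained in
$\T^9\times[-0.9,0.9]^{15}$. By Proposition \ref{retrace} it is invariant, and
being bounded it consists of complete trajectories. For fixed admissible
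$\alpha,\theta,\sigma,\tau$ the point $p$ ranges over a set of volume
$\tau\operatorname{vol}(B')$, since $\Div F_\beta=-1$, and $z$ ranges over an
interval of length $\frac12$. Hence the volume of $U_\beta$ is positive and does
not depend on $\beta$.

Let now $\beta>\beta_*$. For almost every initial point in $D$ we have $\tau\ne0$
and $0<|\sigma|<\sqrt3$, the components of $\alpha$ are rationally independent, and
\begin{equation}\label{miss}
v+c(\theta+s\alpha)\ne0\quad\text{for all }s\in\R .
\end{equation}
Indeed, for fixed $\alpha$, $\theta$ and $\tau\ne0$ the condition \eqref{miss}
excludes only a curve in the space of $\sigma$. We will show that such a point is
not trapped. Suppose that it is.

We have $\theta(t)=\theta(0)+s(t)\alpha$, where
$\dot s=\pm|\sigma|\,|v+c(\theta(0)+s\alpha)|$ with a constant sign. By
\eqref{miss} the right hand side is a nowhere vanishing continuous function of $s$.
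So $s(t)$ takes all real values, and the curve $\theta(t)$ is dense in $\T^4$.

We claim that the triple $(\tau,v,p)$ never visits $A_1$. Suppose that it does at
the time $t_0$, and let $\Gamma_0\ge2$ be the value of $\Gamma$ at that time. For
either choice of the sign there is a sequence of times along which
$\theta_1,\theta_2,\theta_3$ tend to their values at $t_0$, while
$\cos\theta_4\to\pm1$. Along this sequence $\tau\to\tau(t_0)$, because
$|\tau|=|v+c(\theta)|/|\sigma|$. Then $p\to p(t_0)$ by \eqref{back}, and so
$z\to z_0\pm\Gamma_0$. One of these two limits lies outside of $[-1,1]$, which is
impossible. The claim is proven.

In particular $|v|<\frac12$. Since $c(\theta(t))$ is dense in the cube $[-1,1]^3$
we obtain
\[
\inf_t|\tau|=0,\qquad \sup_t|\tau|\ge\sqrt3/|\sigma|>1 .
\]
Hence $|\tau|$ takes every value in $(0,1]$. By the claim $\tau$ is positive, and
at a moment $t_0$ when $\tau=1$ we have $p(t_0)\in B$. By \eqref{back} the point
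$p(t)$ visits the whole semi-trajectory $\Phi_\beta^u(p(t_0))$, $u\ge0$. This
semi-trajectory is unbounded by Theorem \ref{machine}, and we get a contradiction.
\end{proof}

\section{The hyperbolic factor}

In \cite{W} the positive exponents come from the suspension of a toral
automorphism. We need a polynomial substitute. Let $a\in\T^3$, $\nu\in\R^3$, and
\[
f(a)=\cos a_1+\cos a_2+\cos a_3,\qquad \kappa=\langle\nabla f,\nu\rangle .
\]
We denote by $f''$ the Hessian matrix of $f$, and we define the field $H$ on
$\T^3\times\R^3$ by
\begin{equation}\label{fiber}
\dot a=|\nabla f|^2\nu-\kappa\nabla f,\qquad
\dot\nu=-\langle f''\nu,\nu\rangle\nabla f+\kappa f''\nu .
\end{equation}
Let $\Theta^s$ be its flow.

\begin{proposition}\label{anosov}
The field $H$ is divergence free. There are a nonempty open invariant set
$W\subset\{|\nu|<0.9\}$ and positive constants $c_0,\lambda$ such that every point
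of $W$ has a unit tangent vector $\mathbf e$ for which the distance of
$D\Theta^s\mathbf e$ from the line spanned by $H$ is at least $c_0e^{\lambda s}$
for all $s\ge0$.
\end{proposition}

\begin{proof}
The first equation in \eqref{fiber} contributes
$\langle f''\nu,\nabla f\rangle-\kappa\operatorname{tr}f''$ to the divergence, and
the second one contributes the opposite. Direct differentiation shows that $f$,
$\kappa$ and $|\nu|^2$ are first integrals.

The gradient of $f$ does not vanish on the surface $\{f=0\}$. Hence
$\{f=0,\kappa=0,|\nu|=\frac12\}$ is a compact regular level set of the three
integrals. On this level $H$ is the generator of the geodesic flow of the surface,
with the speed $\frac12$, multiplied by $|\nabla f|^2$. The Gauss curvature of the
surface equals
\[
|\nabla f|^{-4}\sum_{\text{cyclic}}\sin^2a_1\cos a_2\cos a_3=
-\tfrac12|\nabla f|^{-4}\sum_{i=1}^3\cos^2a_i ,
\]
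and it is negative except at eight points. The geodesic flow of a closed surface of
non-positive curvature is Anosov if every geodesic passes through a point of
negative curvature \cite{E}. So it is Anosov in our case, as was observed in
\cite{Hu-M}.

The Anosov property survives a smooth time change, and it survives $C^1$ small
perturbations, with uniform constants (\cite{K-H}, Section 17.4). Hence the flow
$\Theta^s$ is uniformly Anosov on all nearby level sets. We take for $W$ the union
of an open family of such levels, and for $\mathbf e$ an unstable vector.
\end{proof}

\section{The threshold of integrability}

We are ready for the main result.

\begin{theorem}\label{main}
For every upper semicomputable number $\beta_*\in(0,1)$ there are divergence free
vector fields $X',X''$ on $\T^{30}$, whose components are trigonometric polynomials
with integer coefficients, such that the pencil $X_\beta=X'+\beta X''$ has the
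following properties.

If $0\le\beta\le\beta_*$ then $h(X_\beta)\ge1$, and the flow is not integrable.

If $\beta_*<\beta\le1$ then an open set of full measure is filled with periodic
orbits. In particular $h(X_\beta)=0$, and the flow is integrable.
\end{theorem}

\begin{proof}
Let $Z_\beta=(V_\beta,H)$ be the direct product of the fields from
Theorem \ref{open} and Proposition \ref{anosov}. It is a divergence free pencil on
$\T^{12}\times\R^{18}$. Its double $\widehat Z_\beta$ is a divergence free pencil
on $\T^{30}$.

For $\beta>\beta_*$ the trapped set of $V_\beta$ has measure zero, and hence so has
the trapped set of $Z_\beta$. Theorem \ref{periodic} gives the second statement for
$\widehat Z_\beta$.

Let $\beta\le\beta_*$. Consider the open set $\Omega_\beta\subset\T^{30}$ which
lies over $U_\beta\times W$ in the component $\{0<\zeta_i<\pi\}$. We have
$|\xi_i|\le0.9$ there. So the coordinates $\xi$ and $\zeta$ are uniformly
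comparable on $\Omega_\beta$, and $\eta\ge\eta_0$ for an absolute constant
$\eta_0>0$. The measure of $\Omega_\beta$ is bounded below by a positive constant
independent of $\beta$.

The set $\Omega_\beta$ is invariant, and the flow $\Psi^t$ of $\widehat Z_\beta$ is
on it a time change of the flow $\varphi^s$ of $Z_\beta$,
\[
\Psi^t(x)=\varphi^{s(t,x)}(x),\qquad s(t,x)\ge\eta_0t\ \text{ for }t\ge0 .
\]
Take the vector $\mathbf e$ of Proposition \ref{anosov}, tangent to the second
factor. The vector $D\Psi^t\mathbf e$ differs from $D\varphi^s\mathbf e$ by a
multiple of $Z_\beta$. So its projection to the second factor differs from
$D\Theta^s\mathbf e$ by a multiple of $H$, and it has the length at least
$c_0e^{\lambda\eta_0t}$. Therefore $\chi\ge\lambda\eta_0$ almost everywhere on
$\Omega_\beta$. By Proposition \ref{nonint} the flow is not integrable. By
\eqref{pesin} we have $h(\widehat Z_\beta)\ge h_0$ for some $h_0>0$ independent of
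$\beta$.

Finally we put $X_\beta=L\widehat Z_\beta$, where the integer $L\ge1/h_0$ clears
all the denominators. This does not change the orbits, and it multiplies the
entropy by $L$.
\end{proof}

The assumption on $\beta_*$ cannot be weakened.

\begin{proposition}
Let $\beta_*\in(0,1)$. If a divergence free pencil on a torus has the entropy at
least $1$ for $\beta\le\beta_*$, and zero for $\beta>\beta_*$, then $\beta_*$ is
upper semicomputable.
\end{proposition}

\begin{proof}
By Proposition \ref{above} a rational number $\beta\in[0,1]$ exceeds $\beta_*$ if
and only if $I_k(\beta)<1$ for some $k$. Hence an algorithm can list all such
numbers. The successive minima of the list converge to $\beta_*$.
\end{proof}

\section{Noncomputable entropy}

Let $\mathcal H$ be the set of positive integers $k$ such that the $k$-th Turing
machine halts on the empty tape. It can be listed by an algorithm, but membership
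in it is undecidable. In this section we take
\[
\beta_*=\sum_{k\ge1,\ k\notin\mathcal H}4^{-k}.
\]
This number lies in $(0,1)$ and is upper semicomputable. Its approximations
determine $\mathcal H$, so it is not computable. Let $X_\beta$ be the respective
pencil from Theorem \ref{main}.

\begin{corollary}\label{noalg}
Consider divergence free vector fields on $\T^{30}$ given by trigonometric
polynomials with integer coefficients. No algorithm decides whether such a field
is integrable. No algorithm decides whether its metric entropy is positive. No
algorithm finds its metric entropy with an error less than $\frac12$.
\end{corollary}

\begin{proof}
For a rational number $\beta=j/l\in[0,1]$, $l\ge1$, the field $lX'+jX''$ has
integer coefficients. It is integrable and has zero entropy if $\beta>\beta_*$.
Otherwise it is not integrable and has the entropy at least $1$. So each of the
three algorithms would decide whether $\beta>\beta_*$, and we could compute
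$\beta_*$ by bisection.
\end{proof}

The proof uses fields of a bounded degree. It applies to any other notion of
integrability which holds when an open set of full measure is filled with periodic
orbits, and which fails when there is an open set with positive Lyapunov
exponents.

Corollary \ref{noalg} leaves the possibility that the entropy of each particular
field can be computed by an algorithm designed for that field. This is not so.

\begin{theorem}\label{single}
There is a divergence free vector field on $\T^{31}$, given by trigonometric
polynomials with integer coefficients, whose metric entropy is not a computable
number. Moreover the rational approximations of this entropy allow one to solve
the halting problem.
\end{theorem}

\begin{proof}
We introduce a new angle $\gamma$ and consider the field $X'+\sin^2\gamma\,X''$ on
$\T^{30}\times\T^1$, with $\dot\gamma=0$. It is divergence free. Since entropy is
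affine with respect to decompositions into invariant measures, the metric entropy
of this field equals
\[
h=\frac1{2\pi}\int_0^{2\pi}h\left(X_{\sin^2\gamma}\right)d\gamma .
\]
For a rational number $\beta\in(0,1)$ let $h_\beta$ be the same integral restricted
to the set $\{\sin^2\gamma\le\beta\}$. By Theorem \ref{main} we have $h_\beta<h$ if
and only if $\beta<\beta_*$. By Proposition \ref{above} and monotone convergence
\[
h_\beta=\inf_k\frac1{2\pi}\int_{\{\sin^2\gamma\le\beta\}}
I_k(\sin^2\gamma)\,d\gamma ,
\]
and the last integrals can be computed from $k$ and $\beta$ with any prescribed
error.

Suppose that we are supplied with arbitrarily good approximations of $h$. Then we
can list all the pairs $(k,\beta)$ for which the last integral is smaller than $h$.
This gives a list of all the rational numbers in $(0,\beta_*)$. We also have a
computable sequence converging to $\beta_*$ from above. Together they locate
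$\beta_*$ with any prescribed error, and hence they decide membership in
$\mathcal H$. In particular $h$ is not computable.
\end{proof}

By adding angles which do not move, Corollary \ref{noalg} and Theorem \ref{single}
extend to tori of all higher dimensions. We made no effort to lower the dimension,
and the method says nothing about low-dimensional examples such as the standard
map. It also does not give Hamiltonian systems, since both the double
\eqref{double} and the exchange of volume in \eqref{driver} disregard the
symplectic structure. We do not know whether the Liouville entropy of a polynomial
Hamiltonian with rational coefficients, on a compact regular energy level, can be
noncomputable.

\end{document}
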